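\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\DS}{\mathcal{D}_{\mathbb{S}^2}}
\newcommand{\DD}{\mathcal{D}_{\Sigma}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title[Strichartz on black holes]{Global Strichartz estimates for the Dirac equation on Kerr--Newman black holes, up to extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global-in-time Strichartz estimates for the massless Dirac equation on the whole exterior of every Kerr--Newman black hole, for all non-sharp admissible exponents and with the Sobolev exponent of the flat case. There is no assumption of symmetry or of slow rotation. Extremal Kerr is included, and the constants are uniform over the family. The only angular regularity required of the data is azimuthal and is localized near the horizon. We show that it cannot be dropped when the black hole is extremal and rotates rapidly.
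\end{abstract}

\maketitle

\section{The Dirac equation outside a rotating black hole}

In \cite{BCSZ}, Ben-Artzi, Cacciafesta, de Suzzoni and Zhang considered the Dirac flow on static spacetimes whose spatial part is a warped product. By separation of variables and Kato smoothing, they obtained global Strichartz estimates on each angular mode, under a repulsivity condition on the warping function. For small spherically symmetric perturbations of Euclidean space they also treated general data, at the price of angular derivatives. Small perturbations of the flat metric without symmetry were later handled in \cite{CSM,HH}.

These results leave out black holes, which are the main physical examples of curved backgrounds. There the metric is far from flat and light rays are trapped. If the hole rotates, the Hamiltonian is not even elliptic. For massless Dirac fields, scattering theories were built in \cite{HN,DN}, and \cite{Bor} treats an extreme Kerr--de Sitter horizon. Integrated decay estimates on Schwarzschild are proved in \cite{MZ,Hong}. For the scalar wave equation, global Strichartz estimates with non-sharp exponents are due to Marzuola, Metcalfe, Tataru and Tohaneanu \cite{MMTT} on Schwarzschild, and to Tohaneanu \cite{Toh} on slowly rotating Kerr. Integrated decay for scalar waves holds on all subextremal Kerr spacetimes \cite{DRS}. At extremality it has been obtained in axisymmetry \cite{Are} and for slow rotation \cite{FGW}; see also \cite{Gaj} for charged fields on Reissner--Nordstr\"om. We are not aware of a global Strichartz estimate in the literature for the Dirac equation on any black hole, or for any equation on extremal Kerr.

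\medskip

The aim of this paper is to prove such estimates on the entire Kerr--Newman family. We normalize the mass of the black hole to $1$, so that the rotation $a$ and the charge $Q$ satisfy $a^2+Q^2\le1$. Equality is the \emph{extremal} case. Set
\[
d=\sqrt{1-a^2-Q^2},\qquad \Delta=(r-1)^2-d^2,\qquad \varrho^2=r^2+a^2\cos^2\theta .
\]
The exterior is the region $r>r_+=1+d$, with the metric
\[
\frac{\Delta}{\varrho^2}(dt-a\sin^2\theta\,d\phi)^2-\frac{\varrho^2}{\Delta}dr^2-\varrho^2d\theta^2-\frac{\sin^2\theta}{\varrho^2}\big((r^2+a^2)d\phi-a\,dt\big)^2 .
\]
Let $x\in\R$ be defined by $dx/dr=(r^2+a^2)/\Delta$, and put
\[
f=\frac{\sqrt\Delta}{r^2+a^2},\qquad \Omega=\frac{a}{r^2+a^2},\qquad J=1+af\sin\theta\,\sigma_2,
\]
where the $\sigma_j$ are the Pauli matrices. After a choice of frame and multiplication by a scalar weight, each chiral half of a massless uncharged Dirac field solves
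\begin{equation}\label{eq}
J\,i\partial_t\psi=\big(\sigma_3D_x+f\DS+\Omega D_\phi\big)\psi .
\end{equation}
See \cite{Cha}, or \cite{DN} with the cosmological constant set to zero. Here $D=-i\partial$, and
\[
\DS=\sigma_1\Big(D_\theta-\frac i2\cot\theta\Big)+\frac{\sigma_2}{\sin\theta}D_\phi
\]
is the Dirac operator of the round sphere. The spectrum of $D_\phi$ is $\Z+\frac12$.

The natural spatial manifold is the warped product
\[
\Sigma=\R_x\times\Sph,\qquad h=dx^2+f^{-2}d\vartheta^2,
\]
where $d\vartheta^2$ is the round metric. The end $x\to+\infty$ is asymptotically Euclidean. The horizon end is asymptotically hyperbolic if $d>0$ and conic if $d=0$. The map $\psi\mapsto\Psi=f\psi$ is an isometry from $L^2(\R\times\Sph)$ onto $L^2(\Sigma)$, and it turns \eqref{eq} into
\begin{equation}\label{eqS}
i\partial_t\Psi=H\Psi,\qquad H=J^{-1}(\DD+\Omega D_\phi),
\end{equation}
with $\DD$ the Dirac operator of $(\Sigma,h)$. We identify $\psi$ and $\Psi$ in this way throughout. Since $|a|f\le\frac12$, the scalar product $\an{J\cdot,\cdot}$ is equivalent to the usual one. The operator $H$ is essentially self-adjoint for it, by finite speed of propagation \cite{Che}, and commutes with $D_\phi$.

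\subsection{Main results}

\begin{definition}
A pair $(p,q)$ is \emph{non-sharp admissible} if
\[
2<p<\infty,\qquad 2<q\le\infty,\qquad \frac1p+\frac1q<\frac12 .
\]
We then write $s=s(p,q)=\frac32-\frac3q-\frac1p$.
\end{definition}

Fix a smooth function $\chi(r)$ equal to $1$ for $r\le3$ and to $0$ for large $r$.

\begin{theorem}\label{teo1}
Let $(p,q)$ be non-sharp admissible. There is a constant $C=C(p,q,\chi)$ such that, for all $a,Q$ with $a^2+Q^2\le1$ and all $\Psi_0$,
\begin{equation}\label{main}
\|e^{-itH}\Psi_0\|_{L^p(\R,L^q(\Sigma))}\le C\Big(\|\Psi_0\|_{H^s(\Sigma)}+\big\||aD_\phi|^s\chi\Psi_0\big\|_{L^2(\Sigma)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The exponent $s$ is the one imposed by scaling in Minkowski space, so there is no loss of derivatives, in spite of trapping. For data supported at a fixed distance from the horizon, the last term in \eqref{main} is controlled by the $H^s$ norm. When $a=0$ this term is absent. In that case \eqref{eqS} is the Dirac equation on a warped product, as in \cite{BCSZ}, but the warping function $1/f$ has a minimum, at the photon sphere.
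\end{remark}

\begin{remark}
The non-sharp condition is the same as in \cite{MMTT,Toh}. On the line $\frac1p+\frac1q=\frac12$ we obtain only a weaker estimate, stated in Remark \ref{rem:sharp}. Unlike the norms in those two papers, ours degenerate at the horizon when they are expressed in a regular frame. We do not use the red-shift, which vanishes at extremality.
\end{remark}

The azimuthal regularity in \eqref{main} is not an artifact of the proof.

\begin{theorem}\label{teo2}
Let $a^2+Q^2=1$ and $|a|>\frac12$. Then for no non-sharp admissible pair does \eqref{main} hold with the last term removed.
\end{theorem}

The proof of Theorem \ref{teo1} goes through mode-by-mode bounds that are uniform in all parameters. They give in particular the following smoothing estimate.

\begin{theorem}\label{teo3}
There is an absolute constant $C$ such that, for $a^2+Q^2\le1$ and every $R>0$,
\[
\int_\R\int_{R\le\sqrt\Delta\le2R}\frac{(r-1)^2}{r^3}\,|e^{-itH}\Psi_0|^2\,d\mathrm{vol}_h\,dt\le C\big\|\log^{1/2}(2+H^2)\Psi_0\big\|_{L^2(\Sigma)}^2 .
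\]
If $R\ge20$, the logarithm can be omitted.
\end{theorem}

\subsection{The strategy: discussion}

A perturbative argument is not available here, because near an extremal horizon the rotation is a large, scale-invariant, first order term. We work instead with the separated first order system. In a suitable variable this is a one-dimensional Dirac equation whose mass is the angular eigenvalue, and whose potential produces at most one barrier. The importance of this structure for scalar waves is known from \cite{DRS}. We exploit it through a monotone quantity of Sonin--P\'olya type and, at the top of the barrier, through a Liouville--Green invariant.

We then glue local Strichartz estimates by means of local smoothing, following the principle of Staffilani and Tataru \cite{ST}. This leaves a logarithmic loss at the trapped set and a divergent sum over dyadic shells. The idea of spending the room between non-sharp and sharp exponents to remove the logarithm comes from \cite{MMTT,Toh}. We implement it differently, by interpolating with an $L^\infty$ bound that improves for nearly trapped modes. A similar bound sums the shells at both ends.

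Section \ref{sec:setup} contains the separation of variables. In Section \ref{sec:ode} we study the radial system and prove Theorem \ref{teo3}. Theorem \ref{teo1} is proved in Section \ref{sec:str}, and Theorem \ref{teo2} in the appendix.

\subsection{Notations}

Except in the appendix, implicit constants depend at most on the Lebesgue exponents and on $\chi$. We write $A\approx B$ for $A\lesssim B\lesssim A$. The norm of $H^s(\Sigma)$ is $\|\an{\DD}^s\Psi\|_{L^2}$, and $d\vartheta$ is the area element of $\Sph$. We set
\[
z=r-1,\qquad w=\sqrt\Delta=\sqrt{z^2-d^2},\qquad \rho=\frac rz,\qquad \ell=\frac{r^2+a^2}{z}.
\]
Besides $x$ we use two radial variables $y$ and $Y$, given by
\[
dy=f\,dx,\qquad Y=\log w\in\R,\qquad\text{so that}\qquad dY=\frac{dx}{\ell}=\frac zw\,dy .
\]
Subscripts $x,y,Y,w$ denote derivatives. One has
\begin{equation}\label{elem}
f\approx e^{-|Y|},\qquad 1\le\rho\le\ell,\qquad f\ell=\frac wz\le1 .
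\end{equation}
Since $z_Y=w^2/z$, the $Y$-derivatives of any positive order of $\log z$, $\log f$ and $\log\ell$ are bounded, and those of $\Omega$ are $O(f)$. For $j\in\Z$ we define the \emph{shells}
\[
S_j=\{|Y-j|\le1\}\subset S_j^*=\{|Y-j|\le2\}\subset\Sigma .
\]
We write $f_j,\ell_j,\Omega_j$ for the values at $Y=j$.

\section{The setup: separation of variables \\ and reduction to elementary solutions}\label{sec:setup}

\subsection{The separation of variables}

For $\omega\in\R$, let
\[
A(\omega)=\DS-a\omega\sin\theta\,\sigma_2 .
\]
This is an analytic family of self-adjoint operators with compact resolvent. It commutes with $D_\phi$ and anticommutes with $\sigma_3$. A \emph{mode} is a triple $(\omega,m,\lambda)$, where $m\in\Z+\frac12$ and $\lambda\ge0$ is an eigenvalue of $|A(\omega)|$ on $\ker(D_\phi-m)$. On that space $|\DS|\ge|m|$, hence
\begin{equation}\label{mlam}
|m|\le\lambda+|a\omega| .
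\end{equation}

Let $u(x)$ take values in the corresponding eigenspace. Then $e^{-i\omega t}u$ solves \eqref{eq} if and only if
\[
\sigma_3D_xu+fA(\omega)u=ku,\qquad k=\omega-\Omega m .
\]
If $\lambda=0$, then $|u|$ is constant and the bounds below are trivial. If $\lambda>0$, the eigenspace is a sum of copies of $\C^2$ on which $A(\omega)$ acts as $\lambda\sigma_1$. On each copy the equation becomes
\begin{equation}\label{ode}
u_y=(iW\sigma_3+\lambda\sigma_2)u,\qquad W=\frac kf=\omega P+\frac\kappa w,
\end{equation}
where
\[
\kappa=\omega(r_+^2+a^2)-am,\qquad P=\frac{r^2-r_+^2}{w}=w+\frac{2w}{z+d} .
\]
The substitution $u\mapsto\sigma_2u$ changes $W$ into $-W$. In studying \eqref{ode} we may therefore assume $\omega\ge0$.

Put $n=|u|^2$, $n_i=\an{\sigma_iu,u}$ and $E=Wn-\lambda n_1$. Then $n_1^2+n_2^2\le n^2$, and
\begin{equation}\label{bloch}
n_y=2\lambda n_2,\quad (n_1)_y=2Wn_2,\quad (n_2)_y=2(\lambda n-Wn_1),\quad E_y=W_y\,n .
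\end{equation}

\begin{lemma}\label{lem:pot}
Let $\omega>0$ and $\kappa\ne0$. Then $|W|\le2\omega P+|W_Y|$, and the following hold.
\begin{enumerate}
\item If $\kappa<0$, then $W$ increases from $-\infty$ to $+\infty$, and $|W|\lesssim\rho W_Y$.
\item If $\kappa>0$, then $W$ is positive and tends to $+\infty$ at both ends. It has a single critical point $Y_0$, and it is a convex function of $y$ for $Y<Y_0$. Let the subscript $0$ denote values at $Y_0$, and let $\zeta=Y-Y_0$. Then $W\lesssim\rho|W_Y|$ for $|\zeta|\ge1$. Moreover there is $\alpha\in[\frac1{2\rho_0},2]$ such that, for $|\zeta|\le1$,
\begin{equation}\label{quad}
|W_Y|\approx\alpha W_0|\zeta|,\qquad W-W_0\approx\alpha W_0\zeta^2,\qquad |W_{YY}|\lesssim\alpha W_0 .
\end{equation}
\item If $\kappa>0$ and $\lambda\le2W_0$, then $w_0<7$ and $\lambda\le36\,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
A computation gives
\[
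W_Y=\frac{\omega G-\kappa}{w},\qquad G=w^2+\frac{2d(z-d)}z,\qquad G_w=2w+\frac{2d^2w}{z^3}.
\]
Thus $G$ increases from $0$ to $\infty$. We also have
\[
w^2\le G\le wP,\qquad 2w\le G_w\le2\rho w,\qquad \rho w\le P\le\min(2\rho w,\,w+2).
\]
The identity $W=\omega P+\omega G/w-W_Y$ gives the first assertion. If $\kappa<0$, then $W_Y\ge\omega w+|\kappa|/w$, which yields (1).

If $\kappa>0$, the only critical point is given by $G_0=\kappa/\omega$. To its left, $-W_y=\omega zw^{-2}(G_0-G)$ is a product of positive decreasing functions, so $W$ is convex in $y$ there. For $|\zeta|\ge1$ we have $|W_Y|\ge\omega|w^2-w_0^2|/w\gtrsim\omega w$, and so $W\le4\rho\omega w+|W_Y|\lesssim\rho|W_Y|$. Set $\alpha=\omega G_w(w_0)/W_0$. The bounds on $\alpha$ follow from $\omega P_0\le W_0\le2\omega P_0$. Since $G_w\approx G_w(w_0)$ for $|\zeta|\le1$, and $W_{YY}=\omega G_w-W_Y$, we get \eqref{quad}.

Finally, $r_+^2+a^2\le4$ and $\kappa\ge\omega w_0^2$, so $|m|\ge|am|\ge\omega(w_0^2-4)$. If $\lambda\le2W_0$, then \eqref{mlam} gives $\omega(w_0^2-5)\le\lambda\le4\omega(w_0+2)$. This implies (3).
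\end{proof}

On an interval where $W$ is monotone and $|W|\ge2\lambda$, the function $F=n-(\lambda/W)n_1$ satisfies
\begin{equation}\label{F}
\tfrac12n\le F\le\tfrac32n,\qquad F_y=-(\lambda/W)_y\,n_1 .
\end{equation}
By Gronwall's lemma, $n$ varies there by at most an absolute factor. If $\omega\kappa\ne0$, the set $\{|W|\ge2\lambda\}$ is the union of two such intervals, one adjacent to each end. Hence $n$ has limits at both ends. Calling their sum $n_\infty$, we obtain
\begin{equation}\label{far}
n\lesssim n_\infty\qquad\text{on }\{|W|\ge2\lambda\}.
\end{equation}

\subsection{Elementary solutions}

An \emph{elementary solution} is a superposition
\[
\psi(t,x,\cdot)=\int e^{-i\omega t}\sum_{m,\lambda}u_{\omega,m,\lambda}(x)\,d\omega
\]
of solutions of \eqref{ode}, supported in a compact set of modes on which $\omega\kappa\ne0$, and such that
\[
\|\psi\|_*^2:=\int\sum_{m,\lambda}n_\infty\,d\omega<\infty .
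\]
Multiplication by a locally bounded measurable function of the mode preserves this class.

\begin{proposition}\label{prop:elem}
(1) Elementary solutions satisfy $\sup_t\|\psi(t)\|_{L^2}\lesssim\|\psi\|_*$.

(2) For every $\psi_0\in L^2$, the solution $e^{-itH}\psi_0$ is a limit in $C(\R,L^2)$, locally uniformly in $t$, of elementary solutions. These can be chosen with $(\omega,m)$ in the joint spectral support of $\psi_0$ for $(H,D_\phi)$, and such that for every smooth weight $b(\omega)>0$,
\[
\int\sum_{m,\lambda}b^2n_\infty\,d\omega\lesssim\|b(H)\psi_0\|_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
Given a compact set of modes with $\omega\kappa\neq0$, there is $X$ such that, for all of them, $|W|\ge2\lambda$ and $W$ is monotone on each half-line $\pm x\ge X$.

(1) By \eqref{far} and Plancherel's theorem, $\|\psi(\cdot,x,\cdot)\|_{L^2(\R\times\Sph)}\lesssim\|\psi\|_*$ for $|x|\ge X$. By Gronwall's lemma this norm is also bounded for $|x|\le X$. For $X'\ge X$, the function $t\mapsto\int_{-X'}^{X'}\int\an{J\psi,\psi}\,d\vartheta\,dx$ is therefore integrable. Its derivative is $-\big[\int\an{\sigma_3\psi,\psi}\,d\vartheta\big]_{-X'}^{X'}$, whose $L^1_t$ norm is $O(\|\psi\|_*^2)$. Letting $X'\to\infty$ proves (1).

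(2) We first check that $H$ has no eigenvector with $\omega\kappa=0$. Its components would be $L^2(dx)$ solutions of \eqref{ode}, and these tend to $0$ at both ends. If exactly one of $\omega,\kappa$ vanishes, then $|W|$ tends monotonically to $\infty$ at one end, and \eqref{F} forces $u=0$. If both vanish, then $n_{yy}=4\lambda^2n\geq0$, and again $u=0$.

Let $\psi=e^{-itH}\psi_0$ and $B(\omega)=\beta(\omega,D_\phi)\,\chi_0(A(\omega)/L)$. Here $0\le\beta\le1$ is smooth in $\omega$ and compactly supported in $\{\omega\kappa\ne0\}$, and $0\le\chi_0\le1$ is an even cutoff equal to $1$ near $0$. The multiplier $B(i\partial_t)$ commutes with \eqref{eq}. Write $\chi_0(A/L)$ as a superposition of the operators $e^{i\tau A/L}$. Since $\partial_\omega A$ is bounded, two $\omega$-derivatives of $B$ are bounded uniformly in $L\ge1$. So $B(i\partial_t)$ is a convolution with an operator-valued kernel of norm at most $C_\beta\an t^{-2}$. It follows that $B(i\partial_t)\psi\to\beta(H,D_\phi)\psi$ as $L\to\infty$. By the previous paragraph, the limit tends to $\psi$ as $\beta\uparrow1$.

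It remains to show that $B(i\partial_t)\psi$ is elementary, with $\|B(i\partial_t)\psi\|_*\lesssim\|\psi_0\|_{L^2}$. The weighted bound then follows by applying this to $b(H)\psi_0$.

The function $\psi_T=B(i\partial_t)[\chi_0(t/T)\psi]$ has space-time $L^2$ norm $O(T^{1/2}\|\psi_0\|)$. It solves \eqref{eq} with a source of norm $O(T^{-1/2}\|\psi_0\|)$. Its modes satisfy $u_x=(ik\sigma_3+\lambda f\sigma_2)u+g$ and vanish at $\pm\infty$. With $\mathcal I=\int|g||u|\,dx$, the Cauchy--Schwarz inequality gives
\[
\int\sum_{m,\lambda}\mathcal I\,d\omega\lesssim\|\psi_0\|^2_{L^2}.
\]
The identity in \eqref{F}, written in the variable $x$, now holds up to an error $O(|g||u|)$. Hence $n\lesssim\mathcal I$ for $|x|\ge X$, and $n\le C_B\mathcal I$ for $|x|\le X$. Let $T\to\infty$. By Fatou's lemma, $\|B(i\partial_t)\psi(\cdot,x,\cdot)\|_{L^2(\R\times\Sph)}$ is bounded in $x$, and it is $O(\|\psi_0\|)$ for $|x|\ge X$. The time Fourier transform of $B(i\partial_t)\psi$ is thus a function. Its modes solve \eqref{ode} for almost every $\omega$, and \eqref{F} gives the bound on $\|\cdot\|_*$.
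\end{proof}

\section{The radial Dirac system with a single barrier}\label{sec:ode}

In this section $u$ solves \eqref{ode} with $\lambda>0$ and $\omega\kappa\ne0$. In the proofs we take $\omega>0$.

\subsection{General monotonicity estimates}

We use two consequences of \eqref{bloch}. The first is that
\begin{equation}\label{convex}
n_{yy}\ge4\lambda(\lambda-|W|)\,n .
\end{equation}
So $n$ is convex on the interval $\{|W|\le\lambda\}$. For each $y$ in this interval, $n\ge n(y)$ on the whole part of the interval lying on one side of $y$.

The second concerns $F_\gamma=\gamma n+\lambda(n-n_1)$, where $\gamma>0$. We have $(F_\gamma)_y=2\lambda(\gamma+\lambda-W)n_2$ and $n_2^2\le2n(n-n_1)\le F_\gamma^2/(\lambda\gamma)$. Therefore
\begin{equation}\label{gron}
|(F_\gamma)_y|\lesssim\sqrt{\lambda\gamma}\,F_\gamma\qquad\text{wherever }|W-\lambda|\lesssim\gamma .
\end{equation}
Note also that $E=(W-\lambda)n+\lambda(n-n_1)\ge(W-\lambda)n$.

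\begin{lemma}\label{lem:mono}
Let $\omega,\kappa>0$, and let $y_-<y_0<y_+$ satisfy $W(y_\pm)\ge\lambda+|W_0-\lambda|$. Then
\[
\sup_{[y_-,y_+]}\big(|E|+|W-\lambda|\,n\big)+\int_{y_-}^{y_+}|W_y|\,n\,dy\lesssim E_*:=E(y_-)+E(y_+).
\]
\end{lemma}

\begin{proof}
Both $E(y_\pm)$ are nonnegative. By \eqref{bloch}, $E$ decreases on $[y_-,y_0]$ and increases on $[y_0,y_+]$. Let $K=\max(0,-E(y_0))$. Then $|E|\le E_*+K$, and the integral of $|W_y|n$ over each of the two intervals is at most $E_*+K$. We claim that also
\begin{equation}\label{pt}
|W-\lambda|\,n\le E_*+K\qquad\text{on }[y_-,y_+].
\end{equation}
Where $W\ge\lambda$, this follows from $E\ge(W-\lambda)n$. If $W(y)<\lambda$, the convexity of $n$ provides a subinterval of $[y_-,y_0]$ or of $[y_0,y_+]$ on which $n\ge n(y)$ and $W$ varies by at least $\lambda-W(y)$. This proves \eqref{pt}.

It remains to show that $K\lesssim E_*$. We may assume $K>0$, so that $\gamma=\lambda-W_0>0$. Define $y_-\le y_2<y_1<y_0$ by
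\[
W(y_1)=W_0+\gamma/4,\qquad W(y_2)=W_0+2\gamma .
\]
Let $\delta=C_0(\lambda\gamma)^{-1/2}$, with $C_0$ a large absolute constant.

\emph{Case 1: $y_0-y_1\ge\delta$.} On $[y_1,y_0]$ we have $n\le\bar n:=\frac4{3\gamma}(E_*+K)$ by \eqref{pt}, and $n_{yy}\ge3\lambda\gamma n$ by \eqref{convex}. Comparison with a hyperbolic cosine gives $n(y')\le\bar n/4$ at the midpoint $y'$. Hence
\[
K=-E(y')+\int_{y'}^{y_0}|W_y|\,n\,dy\le\gamma n(y')+\frac\gamma4\bar n\le\frac23(E_*+K),
\]
and $K\le2E_*$.

\emph{Case 2: $y_0-y_1<\delta$.} Since $W$ is convex to the left of $y_0$, we have $y_0-y_2\le8\delta$. On $[y_2,y_0]$ one has $|W-\lambda|\le\gamma$, so \eqref{gron} gives
\[
K\le\gamma n(y_0)\le F_\gamma(y_0)\lesssim F_\gamma(y_2)=E(y_2)\le E_* .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mono}
Let $Z=\{|W|\le2\lambda\}$. Then
\begin{equation}\label{Z}
\sup_Z\Big(|E|+\big||W|-\lambda\big|\,n\Big)+\int_Z|W_Y|\,n\,dY\lesssim\lambda n_\infty .
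\end{equation}
Moreover, on the whole line,
\begin{equation}\label{ux}
|u_x|^2\lesssim(k^2+\lambda^2f^2)\,n_\infty .
\end{equation}
\end{proposition}

\begin{proof}
At the endpoints of the interval $Z$ we have $|E|\lesssim\lambda n_\infty$, by \eqref{far}. For $\kappa>0$, \eqref{Z} then follows from Lemma \ref{lem:mono}. For $\kappa<0$ the function $E$ is increasing, which bounds $|E|$ and the integral. The remaining term is at most $|E|$ where $|W|\ge\lambda$. Where $|W|<\lambda$ it is at most the integral, by the convexity of $n$, as for \eqref{pt}.

Finally, $|u_y|^2=2WE-(W^2-\lambda^2)n$. By \eqref{Z} and \eqref{far} this is $O((W^2+\lambda^2)n_\infty)$, which is \eqref{ux}.
\end{proof}

\subsection{The top of the barrier}

When $\omega\kappa>0$, put
\[
\eta=\Big|\frac{|W_0|}{\lambda}-1\Big| .
\]
We call a mode \emph{trapped} if $\omega\kappa>0$ and $\eta\le\frac12$. By Lemma \ref{lem:pot}(3), trapped modes have $w_0<7$ and $\lambda\le36|\omega|$.

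Let $\Theta=|W_Y|+\big||W|-\lambda\big|$. By \eqref{Z}, for every interval $I$ of $Y$-length at most $4$,
\begin{equation}\label{Theta}
\int_{I\cap Z}\Theta\,n\,dY\lesssim\lambda n_\infty .
\end{equation}
Lemma \ref{lem:pot} gives three lower bounds:
\begin{equation}\label{low}
\begin{aligned}
\Theta&\ge\lambda-2|\omega|P&&\text{everywhere},\\
\Theta&\gtrsim\lambda/\rho&&\text{if $\omega\kappa<0$, or if $|\zeta|\ge1$},\\
\Theta&\gtrsim\eta\lambda&&\text{if $\omega\kappa>0$ and $|\zeta|\le1$}.
\end{aligned}
\end{equation}
For the last one we use $|W-W_0|\lesssim|W_Y|$.

\begin{lemma}\label{lem:top}
For a trapped mode,
\[
\int_{|\zeta|\le1}n\,dY\lesssim\rho_0\log\big(2+\min(\lambda,1/\eta)\big)\,n_\infty .
\]
\end{lemma}

\begin{proof}
For $|\zeta|\le1$ we have $W\approx\lambda$ and $|E|\lesssim\lambda n_\infty$. Recall that $1/\alpha\le2\rho_0$. Let $C_1$ be a large absolute constant. If $\eta\ge\alpha/C_1^2$, the lemma follows from \eqref{far}, \eqref{Theta} and \eqref{low}. Otherwise set
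\[
\Lambda=\lambda\sqrt\alpha\,\frac{w_0}{z_0},\qquad \zeta_*=\min\Big(1,\;C_1\max\big(\sqrt{\eta/\alpha},\,\Lambda^{-1/2}\big)\Big).
\]

\emph{The region $\zeta_*\le|\zeta|\le1$.} Here $W-\lambda\approx\lambda\alpha\zeta^2$ by \eqref{quad}, so $\varpi=\sqrt{W^2-\lambda^2}\approx\lambda\sqrt\alpha|\zeta|$. Let $b=\lambda W_y/(2\varpi^3)$. From \eqref{bloch} we get
\[
\Big(\frac E\varpi+bn_2\Big)_y=b_y\,n_2 .
\]
Also $|n_2|\le E/\varpi$, because $E^2-\varpi^2(n^2-n_1^2)=(\lambda n-Wn_1)^2$. By \eqref{quad},
\[
|b|\lesssim\Lambda^{-1}|\zeta|^{-2},\qquad |b_Y|\lesssim\Lambda^{-1}|\zeta|^{-3}.
\]
If $\zeta_*<1$, then $b$ and its total variation on the region are $O(C_1^{-2})$. So $E/\varpi$ is comparable to its value at $\zeta=1$ or at $\zeta=-1$, which is $O(\alpha^{-1/2}n_\infty)$. In all cases we obtain
\[
E\lesssim\lambda|\zeta|\,n_\infty,\qquad n\le\frac E{W-\lambda}\lesssim\frac{n_\infty}{\alpha|\zeta|}\qquad(\zeta_*\le|\zeta|\le1).
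\]
The contribution of this region is $O(\alpha^{-1}\log(1/\zeta_*)\,n_\infty)$. This is acceptable, since $1/\zeta_*\lesssim1+\min(\lambda,1/\eta)^{1/2}$.

\emph{The region $|\zeta|\le\zeta_*$.} Suppose first that $\zeta_*=C_1\sqrt{\eta/\alpha}$. Lemma \ref{lem:mono}, with $y_\pm$ at $\zeta=\pm\zeta_*$, gives
\[
\int_{|\zeta|\le\zeta_*}\Big(|W_Y|+\frac{|W-\lambda|}{\zeta_*}\Big)n\,dY\lesssim\lambda\zeta_*n_\infty .
\]
Since $|W-W_0|\lesssim\zeta_*|W_Y|$, the weight is $\gtrsim\eta\lambda/\zeta_*\approx\lambda\alpha\zeta_*$. The contribution is therefore $O(n_\infty/\alpha)$.

In the remaining case $\Lambda\zeta_*^2\lesssim1$. With $\gamma=\lambda\alpha\zeta_*^2$, we have $|W-\lambda|\lesssim\gamma$ on the region. Its $y$-length is $\approx\zeta_*w_0/z_0\lesssim(\lambda\gamma)^{-1/2}$. At $\zeta=\zeta_*$ we have $F_\gamma\approx E\lesssim\lambda\zeta_*n_\infty$. By \eqref{gron}, $n\lesssim n_\infty/(\alpha\zeta_*)$ throughout the region, and the contribution is again $O(n_\infty/\alpha)$.
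\end{proof}

\subsection{Application to the Dirac equation}

\begin{proposition}\label{prop:shell}
Let $I$ be an interval of $Y$-length at most $4$. Set $\mathcal L=\log(2+\min(\lambda,1/\eta))$ if the mode is trapped and $\operatorname{dist}(Y_0,I)\le1$, and $\mathcal L=1$ otherwise. Then
\begin{equation}\label{shell}
\int_In\,dY\lesssim\big(\sup_I\rho\big)\,\mathcal L\,n_\infty .
\end{equation}
If $\lambda\ge40|\omega|$, the right-hand side can be replaced by $n_\infty$. If $|W|\le\lambda/2$ for $|Y-j|\le3$, then
\begin{equation}\label{tunnel}
n+\lambda^{-2}|u_y|^2\lesssim e^{-c\lambda f_j\ell_j}\,n_\infty\qquad\text{on }S_j^* .
\end{equation}
\end{proposition}

\begin{proof}
Estimate \eqref{shell} follows from \eqref{far}, \eqref{Theta}, \eqref{low} and Lemma \ref{lem:top}. If $\lambda\ge40|\omega|$, the mode is not trapped. Moreover $\Theta\ge\lambda/2$ for $w\le8$, and $\rho\lesssim1$ for $w\ge8$. This gives the second statement. Where $|W|\le\lambda/2$, we have $n\lesssim n_\infty$ by \eqref{Z} and $n_{yy}\ge2\lambda^2n$ by \eqref{convex}. A unit $Y$-interval near $j$ has $y$-length $\approx f_j\ell_j$, so \eqref{tunnel} follows by comparison.
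\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
We have $\mathcal L\lesssim\log(2+\omega^2)$. If $w\ge20$ on $I$, then $\mathcal L=1$, because $7e<20$. Sum \eqref{shell} over the modes of an elementary solution, and note that $dY/\rho\approx(r-1)^2r^{-3}dx$. The theorem follows from Proposition \ref{prop:elem}(2) and Fatou's lemma.
\end{proof}

\section{Strichartz estimates on the Kerr--Newman exterior}\label{sec:str}

\subsection{Strichartz estimates on a shell}

We use the local Strichartz estimate for smooth coefficients \cite{MSS,Tat} in the following form. Let $\Box$ be a scalar wave operator on a box in $\R^{1+3}$, for which the slices $t=\text{const}$ are spacelike. Let $2<p<\infty$ and $\frac1p+\frac1q=\frac12$. Then, for $v$ supported in a smaller box,
\begin{equation}\label{locstr}
\|v\|_{L^pL^q}\lesssim\|v\|_{L^\infty H^{2/p}}+\|\partial_tv\|_{L^\infty H^{2/p-1}}+\|\Box v\|_{L^1H^{2/p-1}} .
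\end{equation}
The constant depends only on finitely many derivatives of the coefficients, and on the constants in the hyperbolicity assumptions.

\begin{lemma}\label{lem:loc}
Let $2<p<\infty$ and $\frac1p+\frac1q=\frac12$. Every elementary solution satisfies
\[
\|\Psi\|_{L^p(\R,L^q(S_j))}^p\lesssim\|\psi\|_*^{p-2}\,\mathcal N_j(\psi),
\]
where
\[
\mathcal N_j(\psi)=\int_\R\int_{S_j^*}\big(|\partial_x\psi|^2+f^2|\DS\psi|^2+\ell^{-2}|\psi|^2\big)\,dY\,d\vartheta\,dt .
\]
\end{lemma}

\begin{proof}
Replace $\phi$ by $\phi-\Omega_jt$. This does not change any of the norms, and the equation becomes
\[
Ji\partial_t\Psi=\DD\Psi+\big(\Omega-\Omega_j-\Omega_j(J-1)\big)D_\phi\Psi .
\]
On $S_j^*$ the coefficient of $D_\phi$ is $O(f)$, together with its $Y$-derivatives. Now divide times and lengths by $\ell_j$. The shell becomes a warped product of an interval of length $\approx1$ with a sphere of radius $\approx(f_j\ell_j)^{-1}\ge1$. It thus has bounded geometry. In normal coordinates and radially parallel frames, the equation is a symmetric hyperbolic system with coefficients bounded in $C^\infty$. All these bounds are uniform in $j,a,Q$.

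Let $\tau$ be the time frequency, and let $\xi_1,\xi_2,\xi_3$ be the orthonormal components of the spatial frequency along $\theta,\phi,x$. The determinant of the principal symbol is
\[
\Big(\tau-\frac{(\Omega-\Omega_j)\sin\theta}{f}\xi_2\Big)^2-\big((1-a\Omega_j\sin^2\theta)\xi_2-af\sin\theta\,\tau\big)^2-\xi_1^2-\xi_3^2 .
\]
The two linear forms in $(\tau,\xi_2)$ have determinant $1-a\Omega\sin^2\theta\ge\frac12$, and the coefficient of $\tau^2$ is at least $\frac34$. So this form is uniformly Lorentzian, and the time slices are uniformly spacelike. Composing the equation with an operator whose symbol is the adjugate matrix, we find that $\Box\Psi$ is a first order operator applied to $\Psi$. Here $\Box$ is the scalar wave operator of the form above.

Cover $\R\times S_j$ by boxes $B$ of a small fixed size, whose fixed enlargements $B^*\subset\R\times S_j^*$ have bounded overlap. Apply \eqref{locstr} to a cutoff of $\Psi$, and eliminate time derivatives using the equation. The $L^2$ and $H^1$ energy estimates for the system then give
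\[
\|\Psi\|_{L^pL^q(B)}\lesssim\|\Psi\|_{L^2(B^*)}^{1-2/p}\,\|\Psi\|_{L^2_tH^1(B^*)}^{2/p}.
\]
Sum the squares over the boxes of one time slab, using $p,q\ge2$ and H\"older's inequality. Raise the result to the power $p/2$, and sum over the slabs. In the original scale this reads
\[
\|\Psi\|_{L^p(\R,L^q(S_j))}^p\lesssim\sup_t\|\Psi(t)\|_{L^2}^{p-2}\;\ell_j^{-1}\int_\R\int_{S_j^*}\big(|\nabla\Psi|^2+\ell^{-2}|\Psi|^2\big)\,d\mathrm{vol}_h\,dt .
\]
We conclude by Proposition \ref{prop:elem}(1), the bound $|\partial_x\log f|\lesssim1/\ell$, and the Lichnerowicz formula on $\Sph$.
\end{proof}

\subsection{Restricted Strichartz estimates}

Let $N\ge1$ and $L\ge64N$ be dyadic numbers. We say that an elementary solution is of \emph{type $(N,L)$} if its modes satisfy
\[
|\omega|\le N,\qquad \lambda\le L,\qquad\text{and}\qquad \lambda>L/2\ \text{ if }L>64N .
\]
By \eqref{mlam} we then have $|m|\lesssim L$. We fix a shell $S_j$ and make one of two assumptions:
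\begin{enumerate}
\item[(A)] $|am|\le N$ for all the modes of $\psi$;
\item[(B)] $j\ge j_1$, where $j_1$ is a large absolute constant.
\end{enumerate}
For $|Y-j|\le3$, we have $|\omega|+|\Omega m|\lesssim N$ in case (A), and $|\omega|+|\Omega m|\lesssim N+Lf^2$ in case (B). The relevant parameter is
\[
\mu=Lf_j/N .
\]

\begin{lemma}\label{lem:block}
Let $\psi$ be of type $(N,L)$, and assume (A) or (B). Then, with $\mathcal L$ as in Proposition \ref{prop:shell} for $I=[j-2,j+2]$,
\begin{align}
\mathcal N_j(\psi)&\lesssim N^2e^{-c\mu}\int\sum_{m,\lambda}\mathcal L\,n_\infty\,d\omega,\label{Nj}\\
\|\Psi\|_{L^\infty(\R\times S_j)}&\lesssim N^{3/2}\mu(1+\mu)^{1/2}\|\psi\|_* .\label{sup}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ux}, $|u_x|^2\lesssim N^2(1+\mu)^2n_\infty$ on $S_j^*$. Also $\|\DS u\|\le(\lambda+|a\omega|)\|u\|\lesssim L\|u\|$. If $L=64N$, we use \eqref{shell}, noting that $(L^2f^2+\ell^{-2})\rho\lesssim N^2$ by \eqref{elem}. If $L>64N$, then $\lambda\ge40|\omega|$, and Proposition \ref{prop:shell} gives a bound with no loss. This proves \eqref{Nj} for bounded $\mu$.

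If $\mu$ is large, then $L>64N$. For $|Y-j|\le3$ we have $|W|\lesssim L/\mu$ in case (A), and $|W|\lesssim L(1/\mu+f_j)$ in case (B). So $|W|\le\lambda/2$ there, provided $j_1$ is large. Since $\lambda f_j\ell_j\gtrsim\mu$, \eqref{Nj} follows from \eqref{tunnel}.

For \eqref{sup} we use the identity
\[
\DS^2=A(\omega)^2+2a\omega D_\phi+a\omega\cos\theta\,\sigma_3-a^2\omega^2\sin^2\theta .
\]
It shows that
\begin{equation}\label{D2}
\DS^2\psi=\psi_1+\cos\theta\,\sigma_3\psi_2+\sin^2\theta\,\psi_3,
\end{equation}
where each $\psi_i$ is obtained from $\psi$ by multiplying its modes by numbers of size $O(L^2)$. Proposition \ref{prop:elem}(1) then gives $\|\DS^2\psi(t)\|_{L^2}\lesssim L^2\|\psi\|_*$, and hence $\|\DS\psi(t)\|_{L^2}\lesssim L\|\psi\|_*$. From \eqref{eq} we deduce that $\|\partial_x\psi(t)\|_{L^2(S_j)}\lesssim N(1+\mu)\|\psi\|_*$, in the measure $dx\,d\vartheta$. The $x$-length of $S_j$ is $\gtrsim1$, so the Sobolev inequality in $x$ gives
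\[
\|\psi(t,x,\cdot)\|_{L^2(\Sph)}\lesssim N^{1/2}(1+\mu)^{1/2}\|\psi\|_*\qquad\text{on }S_j .
\]
This bound applies also to the $\psi_i$. By \eqref{D2} and Agmon's inequality $\|g\|_{L^\infty(\Sph)}^2\lesssim\|g\|_{L^2}\|\DS^2g\|_{L^2}$, we get $|\psi|\lesssim LN^{1/2}(1+\mu)^{1/2}\|\psi\|_*$ on $S_j$. Multiplying by $f$ proves \eqref{sup}.
\end{proof}

The next lemma shows that nearly trapped waves cannot concentrate at a point as much as general ones.

\begin{lemma}\label{lem:gain}
Let $\psi$ be of type $(N,64N)$, and let $\nu\ge1$. Assume that all its modes are trapped, with $|Y_0-j|\le3$ and $\eta\le2^{-\nu}$. Then
\[
\|\Psi\|_{L^\infty(\R\times S_j)}\lesssim2^{-\nu/12}N^{3/2}f_j\,\|\psi\|_* .
\]
\end{lemma}

\begin{proof}
Split $[j-3,j+3]$ into $O(2^{\nu/2})$ intervals of length at most $2^{-\nu/2}$. Write $\psi=\sum_i\psi^i$ according to the interval that contains $Y_0$, so that $\sum_i\|\psi^i\|_*^2=\|\psi\|_*^2$. Let $f^i,\Omega^i,W^i$ be the values at the centre of the $i$-th interval. By \eqref{quad}, the modes of $\psi^i$ satisfy $\big||W^i|-\lambda\big|\lesssim2^{-\nu}\lambda$. Multiplying by $f^i$, we get
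\[
\big|\omega-\Omega^im-\operatorname{sgn}(\omega)f^i\lambda\big|\lesssim2^{-\nu}N .
\]

Fix any $x\in\R$ and $\epsilon=\pm1$. Let $g(t,\vartheta)$ be the part of $\partial_x\psi^i(t,x,\vartheta)$ on which $\operatorname{sgn}(\omega)A(\omega)=\epsilon\lambda$. By Plancherel's theorem, the last inequality means that
\[
\big\|(1+\epsilon af^i\sin\theta\,\sigma_2)\,i\partial_tg-(\epsilon f^i\DS+\Omega^iD_\phi)g\big\|_{L^2(\R\times\Sph)}\lesssim2^{-\nu}N\|g\|_{L^2(\R\times\Sph)} .
\]
The matrix in front of $i\partial_t$ is at least $\frac12$, and the spatial operator is symmetric. The energy identity on $\Sph$ and \eqref{ux} therefore give
\[
\sup_t\|g(t)\|_{L^2(\Sph)}^2\lesssim2^{-\nu}N\|g\|_{L^2(\R\times\Sph)}^2\lesssim2^{-\nu}N^3\|\psi^i\|_*^2 .
\]
Summing over $\epsilon$ and $i$ with the Cauchy--Schwarz inequality,
\[
\sup_{t,x}\|\partial_x\psi(t,x,\cdot)\|_{L^2(\Sph)}\lesssim2^{-\nu/4}N^{3/2}\|\psi\|_* .
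\]
We now use the inequality $\|v\|_{L^\infty(\R)}\lesssim\|v\|_{L^2(\R)}^{2/3}\|v'\|_{L^\infty(\R)}^{1/3}$ for Hilbert-valued functions of $x$. Together with Proposition \ref{prop:elem}(1), it yields
\[
\sup_{t,x}\|\psi(t,x,\cdot)\|_{L^2(\Sph)}\lesssim2^{-\nu/12}N^{1/2}\|\psi\|_* .
\]
The same holds for the functions $\psi_i$ in \eqref{D2}, and Agmon's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prop:restr}
Let $(p,q)$ be non-sharp admissible with $q<\infty$, and let $\delta=1-\frac2p-\frac2q>0$. If $\psi$ is of type $(N,L)$ and (A) or (B) holds, then
\[
\|\Psi\|_{L^p(\R,L^q(S_j))}\lesssim N^s\min(\mu,1/\mu)^\delta\,\|\psi\|_* .
\]
\end{proposition}

\begin{proof}
The pair $(\bar p,\bar q)=(1-\delta)(p,q)$ satisfies the assumptions of Lemma \ref{lem:loc}. By that lemma and H\"older's inequality,
\begin{equation}\label{hold}
\|\Psi\|_{L^pL^q(S_j)}\le\|\Psi\|_{L^{\bar p}L^{\bar q}(S_j)}^{1-\delta}\|\Psi\|_{L^\infty}^\delta\lesssim\|\psi\|_*^{1-\delta-2/p}\,\mathcal N_j(\psi)^{1/p}\,\|\Psi\|_{L^\infty(\R\times S_j)}^\delta .
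\end{equation}
Note that $\frac2p+\frac{3\delta}2=s$.

Write $\psi=\sum_{\nu=0}^{\nu_*}\psi^{(\nu)}$, where $2^{\nu_*}=2N$. For $1\le\nu<\nu_*$, the piece $\psi^{(\nu)}$ consists of the trapped modes with $|Y_0-j|\le3$ and $2^{-\nu-1}<\eta\le2^{-\nu}$. The piece $\psi^{(\nu_*)}$ consists of those with $|Y_0-j|\le3$ and $\eta\le2^{-\nu_*}$. The piece $\psi^{(0)}$ contains all remaining modes. On $\psi^{(\nu)}$ we have $\mathcal L\lesssim1+\nu$.

For $\psi^{(0)}$ the claim follows from \eqref{hold} and Lemma \ref{lem:block}. The other pieces vanish unless $L=64N$, in which case $\mu\approx f_j\lesssim1$. By \eqref{hold}, \eqref{Nj} and Lemma \ref{lem:gain}, they are bounded by
\[
(1+\nu)^{1/p}\,2^{-\nu\delta/12}N^s\mu^\delta\|\psi\|_*,
\]
which is summable in $\nu$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\frac1p+\frac1q=\frac12$ with $2<p<\infty$. Since $\mathcal N_j$ is additive over modes, Lemma \ref{lem:loc} and \eqref{Nj} give
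\[
\sup_j\|e^{-itH}\Psi_0\|_{L^p(\R,L^q(S_j))}\lesssim N^{2/p}(\log2N)^{1/p}\|\Psi_0\|_{L^2}
\]
for data spectrally supported in $|H|,|aD_\phi|\le N$. We do not prove a lossless estimate on this line.
\end{remark}

\subsection{The summation argument}

Set $\|\Psi\|_{\mathcal H^s}=\|(1+H^2+a^2D_\phi^2)^{s/2}\Psi\|_{L^2}$ and $\Sigma_+=\{Y\ge j_1+1\}$.

\begin{proposition}\label{prop:sum}
For every non-sharp admissible pair,
\begin{align}
\|e^{-itH}\Psi_0\|_{L^p(\R,L^q(\Sigma))}&\lesssim\|\Psi_0\|_{\mathcal H^s},\label{estA}\\
\|e^{-itH}\Psi_0\|_{L^p(\R,L^q(\Sigma_+))}&\lesssim\|\an H^s\Psi_0\|_{L^2}.\label{estB}
\end{align}
\end{proposition}

\begin{proof}
Assume first that $q<\infty$. Let $\psi$ be an elementary solution with $|\omega|,|am|\le N$. Split it into pieces $\psi_L$ of type $(N,L)$ with disjoint sets of modes. Since $p,q\ge2$, Proposition \ref{prop:restr} gives
\[
\|\Psi\|_{L^pL^q(\Sigma)}^2\le\sum_j\|\Psi\|_{L^pL^q(S_j)}^2\lesssim N^{2s}\sum_j\Big(\sum_L\min\Big(\frac{Lf_j}N,\frac N{Lf_j}\Big)^\delta\|\psi_L\|_*\Big)^2 .
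\]
As $f_j\approx e^{-|j|}$, Schur's test bounds this by $N^{2s}\|\psi\|_*^2$. By Proposition \ref{prop:elem}(2) and Fatou's lemma,
\begin{equation}\label{dyad}
\|e^{-itH}\Psi_0\|_{L^pL^q(\Sigma)}\lesssim N^s\|\Psi_0\|_{L^2}
\end{equation}
whenever $\Psi_0$ is spectrally supported in $|H|,|aD_\phi|\le N$. Using (B) in place of (A), we get the same bound on $\{Y\ge j_1-1\}$, assuming only $|H|\le N$.

Next we extend \eqref{dyad} to $q=\infty$. Choose a finite $q>3$ with $(p,q)$ non-sharp admissible. The manifold $\Sigma$ has uniformly bounded geometry, and $\DD\Psi=JH\Psi-\Omega D_\phi\Psi$. By elliptic regularity and by \eqref{dyad} applied to $H\Psi_0$ and $aD_\phi\Psi_0$,
\[
\|\Psi\|_{L^pW^{1,q}}\lesssim N^{s(p,q)+1}\|\Psi_0\|_{L^2}.
\]
The inequality $\|\Psi\|_{L^\infty}\lesssim\|\Psi\|_{L^q}^{1-3/q}\|\Psi\|_{W^{1,q}}^{3/q}$ then gives \eqref{dyad} for $(p,\infty)$. On $\Sigma_+$ we argue in the same way with $\DD+\Omega D_\phi$. This operator is uniformly elliptic on $\{Y\ge j_1-1\}$, because $\Omega/f$ is small there.

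It remains to sum over $N$. Fix $q$, and choose non-sharp admissible pairs $(p_i,q)$ with $p_1<p<p_2$. Let $\Pi_N$ be the dyadic spectral projections of $(1+H^2+a^2D_\phi^2)^{1/2}$. By \eqref{dyad}, the map $(g_N)\mapsto\sum_Ne^{-itH}\Pi_Ng_N$ is bounded from $\ell^1_{s(p_i,q)}(L^2)$ to $L^{p_i}(\R,L^q)$ for $i=1,2$. Here $\ell^r_s$ denotes $\ell^r$ with the weight $N^s$. The two values $s(p_i,q)$ are different. By real interpolation \cite[Theorems 5.6.1 and 5.2.1]{BL}, the map is bounded from $\ell^2_s(L^2)$ to $L^{p,2}(\R,L^q)\subset L^p(\R,L^q)$. This proves \eqref{estA}. Estimate \eqref{estB} follows in the same way from the projections of $\an H$.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}}

Two choices of $\chi$ differ by a function supported in a compact subset of $\{r\ge3\}$, where $|aD_\phi|^s$ is controlled by the $H^s$ norm. We may thus assume that $\chi=1$ outside $\Sigma_+$, and that $\chi'$ is supported in a compact set $K$ in the interior of $\Sigma_+$. Let $\Psi=e^{-itH}\Psi_0$. By \eqref{estB}, it suffices to estimate $\chi\Psi$. This function solves
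\[
(i\partial_t-H)\chi\Psi=\Phi:=iJ^{-1}\sigma_3\,\chi_x\Psi .
\]

In a neighbourhood of $K$ the operator $H$ is elliptic, and Theorem \ref{teo3} holds without the logarithm. This gives
\[
\|\Phi\|_{L^2(\R,H^s)}\lesssim\|\an H^s\Psi_0\|_{L^2}
\]
for $s=0$ and $s=2$, and hence for $0\le s\le2$. Let $\chi_1$ be a cutoff to that neighbourhood, equal to $1$ on $K$. The dual of the same smoothing estimate is the case $s=0$ of
\[
\Big\|\int_\R e^{itH}\chi_1g(t)\,dt\Big\|_{\mathcal H^s}\lesssim\|g\|_{L^2(\R,H^s)} .
\]
The case $s=2$ follows by applying the differential operator $1+H^2+a^2D_\phi^2$. The intermediate cases follow by interpolation.

Combined with \eqref{estA}, this shows that $g\mapsto\int_\R e^{-i(t-t')H}\chi_1g(t')\,dt'$ is bounded from $L^2H^s$ to $L^pL^q$. Since $p>2$, the Christ--Kiselev lemma \cite{CK} gives the same bound for the integral over $[0,t]$. By Duhamel's formula and \eqref{estB}, we obtain
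\[
\|\Psi\|_{L^pL^q(\Sigma)}\lesssim\|\chi\Psi_0\|_{\mathcal H^s}+\|\an H^s\Psi_0\|_{L^2}\lesssim\|\chi\Psi_0\|_{\mathcal H^s}+\|\an H^s(1-\chi)\Psi_0\|_{L^2}.
\]

Finally we compare norms. The curvature of $\Sigma$ is bounded, and so are $J^{-1}$, $(r^2+a^2)^{-1}$ and their gradients. Also $\DD$ commutes with $D_\phi$. Hence
\[
\|v\|_{\mathcal H^2}\lesssim\|(1+\DD^2+a^2D_\phi^2)v\|_{L^2}.
\]
By interpolation, $\|v\|_{\mathcal H^s}\lesssim\|v\|_{H^s}+\||aD_\phi|^sv\|_{L^2}$ for $0\le s\le2$. On the support of $1-\chi$, the operator $H$ has uniformly bounded coefficients with respect to $h$. Interpolating again between $s=0$ and $s=2$, we get $\|\an H^s(1-\chi)\Psi_0\|_{L^2}\lesssim\|\Psi_0\|_{H^s}$. Since multiplication by $\chi$ is bounded on $H^s(\Sigma)$, this proves \eqref{main}. \qed

\appendix
\section{Comments on the azimuthal regularity}

Near a rapidly rotating extremal horizon there are light rays along which the frequency, measured with $h$, changes by an arbitrarily large factor. We turn this into a counterexample. The use of geometric optics to transfer such information to solutions is classical; for black holes see \cite{Sbi}. In this appendix constants may depend on $a$.

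\begin{proof}[Proof of Theorem \ref{teo2}]
Here $d=0$ and $P=w+2$. Let $(\xi_x,\xi_\theta,m)$ be dual to $(x,\theta,\phi)$. The two eigenvalues $\omega$ of the principal symbol of $H$ are simple, and they are the solutions of
\[
k^2=\xi_x^2+f^2\lambda^2,\qquad \lambda^2=\xi_\theta^2+\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2,
\]
where $k=\omega-\Omega m=fW$ as before. The quantities $\omega$, $m$ and $\lambda$ are constant along the associated Hamiltonian flows.

Let $X_0\in\Sigma$ be a point with $w=1$ and $\theta=\pi/2$. Let $\xi^0$ be the covector at $X_0$ with
\[
\omega=1,\qquad m=\frac{1+a^2}a,\qquad \xi_\theta=0,\qquad \xi_x<0 .
\]
For this covector $\kappa=0$ and $\lambda=1/|a|<2$. Let $R$ be large, and consider the rays on the same branch issued from $X_0$ with $|\xi-\xi^0|\le1/R$. They have $\kappa=O(1/R)$. So, for suitable constants $C,c>0$, they satisfy $\lambda+c\le W\lesssim1$ as long as $C/R\le w\le1$. Since $|\partial_\omega\lambda|\le|a|$ and $|a|f\le\frac12$, in this range
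\[
-\frac{dx}{dt}=\frac{-\xi_x}{k-f^2\lambda\,\partial_\omega\lambda}\approx\sqrt{1-\lambda^2/W^2}\approx1 .
\]
As $x\approx-1/w$ near the horizon, there is a time $T\approx R$ at which all these rays lie in the region $w\approx1/R$. At that time
\begin{equation}\label{red}
|\xi|_h\lesssim k+f(\lambda+|a\omega|)\lesssim1/R .
\end{equation}

Choose coordinates $X$ centred at $X_0$ and a local frame. Let $\omega(\xi)$ and $\mathbf e(\xi)$ be the eigenvalue at $X_0$ on this branch and a smooth unit eigenvector. With a nonzero $b\ge0$ in $C_c^\infty(\{|\xi|<1\})$, set
\[
v(t,X)=R^{3/2}\int e^{i(X\cdot\xi-t\omega(\xi))}\,b\big(R(\xi-\xi^0)\big)\,\mathbf e(\xi)\,d\xi .
\]
Then $\|v(0)\|_{L^2}\approx1$. Moreover $|v|\gtrsim R^{-3/2}$ when $|t|\le cR^2$ and $|X-t\nabla\omega(\xi^0)|\le cR$. Hence
\[
\|v\|_{L^pL^q}\gtrsim R^{-3/2+3/q+2/p}=R^{1/p-s}.
\]

Let $\Psi^\varepsilon$ solve \eqref{eqS} with datum $\varepsilon^{-3/2}v(0,X/\varepsilon)$, cut off to the coordinate patch. By the energy estimate, $\varepsilon^{3/2}\Psi^\varepsilon(\varepsilon t,\varepsilon X)\to v$ in $L^2_{\mathrm{loc}}$ as $\varepsilon\to0$. Therefore
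\[
\liminf_{\varepsilon\to0}\varepsilon^s\|\Psi^\varepsilon\|_{L^p(\R,L^q(\Sigma))}\gtrsim R^{1/p-s}.
\]
On the other hand, the semiclassical wave front set of the datum lies in $\{X_0\}\times\{|\xi-\xi^0|\le1/R\}$. Its component on the other branch is $O(\varepsilon)$. For a strictly hyperbolic system, the wave front set of each component moves along the Hamiltonian flow of its eigenvalue \cite[Chapters VIII and IX]{Tay}. By \eqref{red} and the conservation of charge,
\[
\limsup_{\varepsilon\to0}\varepsilon^s\|\Psi^\varepsilon(T)\|_{H^s(\Sigma)}\lesssim R^{-s}.
\]
If \eqref{main} held without its last term, we could apply it to the data $\Psi^\varepsilon(T)$ and obtain $R^{1/p}\lesssim1$. This is false for large $R$.
\end{proof}

\end{document}
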